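# Rota's conjecture and well-quasi-ordering for q-matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the q-analogue of Rota's conjecture for every finite field extension. A q-matroid is representable over $\mathbb F_{q^m}$ if and only if all its minors of dimension at most $25m^3$ are. We also prove that the q-matroids with no $U_{1,m+1}$ or $U_{m,m+1}$ minor, representable or not, are well-quasi-ordered by minors. Each of them has a minor of bounded codimension that is representable over some $\mathbb F_{q^e}$ with $e\le m$.

## 1. Introduction

Let $F=\mathbb F_q$, of characteristic $p$. A *q-matroid* $M=(E,\rho)$ is a finite-dimensional $F$-space $E$ with an integer-valued, monotone, submodular function $\rho$ on its subspaces, such that $0\le\rho(V)\le\dim V$. Its *dimension* is $\dim E$ and its *rank* is $\rho(E)$. For $S\le V\le E$, the *minor* on $V/S$ has rank function $W/S\mapsto\rho(W)-\rho(S)$. Its *codimension* is $\dim E-\dim V/S$. The uniform q-matroid $U_{k,n}$ has $E=F^n$ and $\rho(V)=\min(k,\dim V)$.

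For an extension $K/F$, a *$K$-representation* of $M$ is an $F$-linear map $g$ from $E$ to a $K$-space with $\rho(V)=\dim_K\langle g(V)\rangle_K$ for all $V$. The $K$-representable q-matroids are those of $K$-linear rank-metric codes [JP]. The basic representation problem is to characterize them.

### Previous work

Non-representable q-matroids were found by Gluesing-Luerssen and Jany [GJ1] and by Ceria and Jurrius [CJ]. Degen and Kühne [DK] showed that almost all q-matroids are non-representable. Even a direct sum of representable q-matroids can be non-representable [GJ2].

The positive results concern particular families. Alfarano, Jurrius, Neri and Zullo [AJNZ] proved that direct sums of uniform q-matroids are representable over suitable large fields. They asked which extension fields work, and what happens for general summands. Fulcher [Fu] extended their existence theorem to coordinate transversal q-matroids. Alfarano and Degen [AD] studied representations by matrix codes. To my knowledge, no excluded-minor characterization of $\mathbb F_{q^m}$-representability was known for any $m\ge2$.

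For ordinary matroids, Rota conjectured that representability over a finite field has finitely many excluded minors. Geelen, Gerards and Whittle announced a proof, along with a well-quasi-ordering theorem [GGW]. Their results are not used here. Representability of the ordinary matroid on the points of $E$ is weaker than representability of the q-matroid, as the spreads in Section 6.2 show.

### Results

**Theorem A.** A q-matroid is $\mathbb F_{q^m}$-representable if and only if all its minors of dimension at most $6m^3+19m^2$ are. Hence, for all $q$ and $m$, there are finitely many excluded minors for $\mathbb F_{q^m}$-representability.

The bound does not depend on $q$ or on the rank.

**Theorem B.** At most $q^{2m^3}$ linear codes in $\mathbb F_{q^m}^n$ have a given q-matroid on $F^n$, whatever the length $n$.

For ordinary matroids, the number of inequivalent representations over a fixed finite field can be unbounded, even under 3-connectivity [OVW].

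Let $\mathcal W_m$ be the class of **all** q-matroids over $F$ with no minor isomorphic to $U_{1,m+1}$ or $U_{m,m+1}$. It contains every $\mathbb F_{q^m}$-representable q-matroid.

**Theorem C.** The class $\mathcal W_m$ is well-quasi-ordered: every infinite sequence $M_1,M_2,\dots$ in it has $i<j$ with $M_i$ isomorphic to a minor of $M_j$. Every minor-closed class of q-matroids that omits $U_{1,m+1}$ and $U_{m,m+1}$ for some $m$ has finitely many excluded minors.

**Theorem D.** There is a constant $c(q,m)$ such that every member of $\mathcal W_m$ has a minor of codimension at most $c(q,m)$ that is $\mathbb F_{q^e}$-representable for some $e\le m$.

The proof gives no explicit value for $c(q,m)$. Section 6 derives a finite obstruction theorem for direct sums with any number of arbitrary summands, and lists the excluded minors for $m=2$. It also shows that finiteness fails when $m$ is unrestricted, and that both exclusions in Theorem C are needed.

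### Tools

The proofs of Theorems A and B are elementary. Theorems C and D use the following consequence of the bilinear Bogolyubov theorem of Bienvenu–Lê [BL] and Gowers–Milićević [GM]. Milićević [Mi] gives a direct proof of this form.

**Transverse set theorem.** Let $Y,X$ be finite-dimensional $\mathbb F_p$-spaces. Suppose that $Z\subseteq Y\times X$ has density at least $\delta>0$, and that all its rows and columns are subspaces. Then there are subspaces $Y_1\le Y$, $X_1\le X$ and a bilinear map $b:Y\times X\to\mathbb F_p^r$ with
$$\{(y,x)\in Y_1\times X_1:b(y,x)=0\}\subseteq Z,$$
where $r$ and both codimensions are bounded in terms of $p$ and $\delta$.

Some ideas below have precedents elsewhere. Lemma 3.1(a) resembles a max-rank inequality for tensors in [BCLSZ]. Separating forms of bounded and unbounded rank is standard in higher-order Fourier analysis. The closest relative of Theorem C is the tensor restriction theorem of Blatter, Draisma and Rupniewski [BDR]. Step 2 of Section 5 is a form of Higman's linearization trick.

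## 2. Coordinates relative to a basis

We use the following standard facts; see [JP].

- The closure $\operatorname{cl}(V)=\{v:\rho(V+Fv)=\rho(V)\}$ is a subspace of rank $\rho(V)$. Closed subspaces are called *flats*.
- A *basis* is a subspace $B$ with $\dim B=\rho(B)=\rho(E)$. The bases determine $M$. An independent subspace of a spanning subspace $V$ extends to a basis inside $V$.
- The dual $M^*$ lives on $E^*$, and its bases are the annihilators $B^\circ$ of the bases of $M$. Its minors are the duals of the minors of $M$.
- $K$-representability is closed under minors and duality.

Subspaces $V,W$ are *skew* if $\rho(V+W)=\rho(V)+\rho(W)$. By submodularity, subspaces of skew subspaces are skew.

A representation of $U_{1,m+1}$ over $\mathbb F_{q^m}$ would embed $F^{m+1}$ in $\mathbb F_{q^m}$. So neither it nor its dual $U_{m,m+1}$ is $\mathbb F_{q^m}$-representable.

Contracting a flat of rank $\rho(E)-1$ gives some $U_{1,s}$. Therefore:

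> If $M\in\mathcal W_m$, every flat of rank $\rho(E)-1$ has codimension at most $m$ in $E$. (2.1)

### Frames and windows

Fix a basis $B$ of $M$ and a vector-space complement $X$ of $B$. Put $k=\dim B$ and $Y=X^\circ\cong B^*$. For a vector, tuple or subspace $y$ of $Y$, write $B_y$ for its common kernel in $B$.

A *frame of size $d$* is a pair $(\mathbf y,\mathbf x)$ of linearly independent $d$-tuples in $Y$ and in $X$. For $T\in F^{d\times d}$ put
$$V(\mathbf y,\mathbf x,T)=\Big\{v+\sum_j c_jx_j:\ v\in B,\ c\in F^d,\ (y_i(v))_i=Tc\Big\}.$$
This is a $k$-space meeting $B$ in $B_{\mathbf y}$. Every $k$-space $V$ with $\dim B/(V\cap B)=d$ has this form: let $\mathbf y$ cut out $V\cap B$, and let $\mathbf x$ span the projection of $V$ to $X$. The *type* of the frame is
$$\tau(\mathbf y,\mathbf x)=\{T:V(\mathbf y,\mathbf x,T)\text{ is a basis of }M\}.$$

Passing to $M^*$, with basis $B^\circ$ and complement $Y$, exchanges $Y$ and $X$. The annihilator of $V(\mathbf y,\mathbf x,T)$ is the space $V(\mathbf x,\mathbf y,-T^{\mathsf T})$ formed in $M^*$. Thus statements about types have dual versions.

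A *window* is a pair of subspaces $P=(Y_P,X_P)$ of $Y$ and $X$. Put $|P|=\dim Y_P+\dim X_P$. Let $M_P$ be the minor on $(B+X_P)/B_{Y_P}$, which has dimension $|P|$. Give it the basis $B/B_{Y_P}\cong Y_P^*$ and the complement $X_P$. Its frames are the frames of $M$ lying in $P$, with the same types.

Define
$$y\perp x\iff x\in\operatorname{cl}(B_y).$$
This holds if $y=0$ or $x=0$. Otherwise it says that $0\notin\tau(y,x)$. So the relation is the same for $M^*$, and it restricts to the corresponding relation of each $M_P$. Write $y^\perp\subseteq X$ and $x^\perp\subseteq Y$ for its fibres.

**Lemma 2.1.** If $M\in\mathcal W_m$, all $y^\perp$ and $x^\perp$ are subspaces of codimension at most $m$.

*Proof.* We have $y^\perp=X\cap\operatorname{cl}(B_y)$. Apply (2.1) and duality. ∎

For $B_1,B_2\le B$, submodularity gives
$$\rho(\operatorname{cl}B_1\cap\operatorname{cl}B_2)\le\dim B_1+\dim B_2-\dim(B_1+B_2)=\dim(B_1\cap B_2).$$
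So $\operatorname{cl}B_1\cap\operatorname{cl}B_2=\operatorname{cl}(B_1\cap B_2)$. Consequently,
$$y_i\perp x\text{ for all }i\quad\Longrightarrow\quad x\in\operatorname{cl}(B_{\mathbf y}).\tag{2.2}$$

A *move* replaces a frame $(\mathbf y,\mathbf x)$ by either

- a frame $(\mathbf y,\mathbf x')$ with $y_i\perp(x'_j-x_j)$ for all $i,j$; or
- a frame $(\mathbf y',\mathbf x)$ with $(y'_i-y_i)\perp x_j$ for all $i,j$.

**Lemma 2.2.** Moves preserve types.

*Proof.* For a move of the first kind, $V(\mathbf y,\mathbf x,T)$ and $V(\mathbf y,\mathbf x',T)$ both contain $B_{\mathbf y}$. By (2.2), they have the same sum with $\operatorname{cl}(B_{\mathbf y})$. So they have the same rank. The second kind is dual. ∎

**Lemma 2.3.** Let $M,M'\in\mathcal W_m$ have the same ground space and a common basis $B$. If every frame of size at most $m$ has the same type in both, then $M=M'$.

*Proof.* Otherwise choose a $k$-space $V$ that is a basis of exactly one of them, with $S=V\cap B$ of maximum dimension. Then $\dim B/S>m$. Say $V$ is a basis of $M$. Choose a subspace $I$ of codimension one in $V$ containing $S$. For every $b\in B\setminus S$, maximality of $S$ shows that $M$ and $M'$ agree on whether $I+Fb$ is a basis.

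Some $b'\in B$ lies outside $\operatorname{cl}_M(I)$. Then $I+Fb'$ is a basis of both. So $I$ is independent in $M'$, and $V\subseteq\operatorname{cl}_{M'}(I)$.

By (2.1), some $b\in B\setminus S$ lies in $\operatorname{cl}_M(I)$. Then $I+Fb$ is a basis of neither, so $b\in\operatorname{cl}_{M'}(I)$. Hence $V+Fb$ has rank $k-1$ in $M'$.

In $M$, extend $S+Fb$ to a basis inside $V+Fb$. By maximality of $S$, this is also a basis of $M'$, a contradiction. ∎

### Representations as bilinear maps

Given an $F$-bilinear map $A:Y\times X\to K$, let $M(A)$ be the q-matroid represented by
$$g:E\to\operatorname{Hom}_F(Y,K),\qquad g(v+x)(y)=y(v)+A(y,x)\quad(v\in B,\ x\in X).$$
In coordinates this is the generator matrix $[\,I\mid A\,]$. Every $K$-linear code whose q-matroid has $B$ as a basis has exactly one generator matrix of this form. In $M(A)$,
$$T\in\tau(\mathbf y,\mathbf x)\iff\det\big(T+(A(y_i,x_j))_{i,j}\big)\ne0.\tag{2.3}$$
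In particular, $y\perp x$ in $M(A)$ if and only if $A(y,x)=0$. Also $M(A)_P=M(A|_P)$.

## 3. Proofs of Theorems A and B

Let $M\in\mathcal W_m$. For a window $P$ define
$$R_P=\operatorname{span}\{y\otimes x:\ y\in Y_P,\ x\in X_P,\ y\perp x\}\le Y\otimes_FX,$$
and put $R=R_{(Y,X)}$. Every representation of $M$ factors through $(Y\otimes X)/R$. The next lemma shows that this quotient is small, and that its relations can be verified in small windows.

**Lemma 3.1.**

(a) $\dim (Y\otimes X)/R\le2m^2$.

(b) Every window $P$ lies in a window $P^+$ such that
$$|P^+|\le|P|+\dim Y_P+16m^2,\qquad R\cap(Y_P\otimes X_P)\subseteq R_{P^+}.$$

*Proof.* For $Y'\le Y$, let $\Phi(Y')$ be the average over $x\in X$ of $\dim (Y'+x^\perp)/x^\perp$. Then $0\le\Phi\le m$, and
$$\Phi(Y'+Fy)-\Phi(Y')=\Pr_x[\,y\notin Y'+x^\perp\,].$$
Starting from $0$, adjoin vectors as long as one increases $\Phi$ by at least $1/2$. We obtain a subspace $Y_0$, with a vector-space basis $y_1,\dots,y_s$ where $s\le2m$, such that for every $y\in Y$ the set
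$$G_y=\{x\in X:y\in Y_0+x^\perp\}$$
has density greater than $1/2$.

Let $X_i$ be a complement of $y_i^\perp$ in $X$. Put
$$X_0=\sum_{i=1}^s X_i,\qquad W=\sum_{i=1}^s y_i\otimes X_i,\qquad P_0=(Y_0,X_0).$$
Then $\dim W\le2m^2$ and $|P_0|\le4m^2$. We claim that for every $y\in Y$ and $X'\le X$, there is $z\in X$ with
$$y\otimes X'\subseteq W+R_Q,\qquad Q=(Y_0+Fy,\ X_0+X'+Fz).\tag{3.1}$$

Choose $z$ so that $G_y$ contains more than half of the coset $z+X'$. Every element of $X'$ is then a difference of two elements of $G_y\cap(z+X')$. If $u$ is in this intersection, write $y=y'+y''$ with $y'\in Y_0$ and $y''\perp u$. Then $y''\otimes u\in R_Q$. Also, each $y_i\otimes u$ lies in $W+R_Q$, by decomposing $u$ along $X=X_i\oplus y_i^\perp$. This proves (3.1). In particular $Y\otimes X=W+R$, which gives (a).

Call an element of $W$ *short* if it lies in $R_Q$ for some window $Q$ obtained by adjoining at most six vectors to $P_0$. Let $W_0$ be the span of the short elements. We show that $R\cap W\subseteq W_0$.

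For each $(y,x)$, use (3.1) to choose $w(y,x)\in W$ with $y\otimes x-w(y,x)\in R_Q$, where $Q$ is obtained from $P_0$ by adjoining $y$, $x$ and one further vector. For $\lambda\in F$, the following elements are short:

- $w(y+\lambda y',x)-w(y,x)-\lambda w(y',x)$;
- $w(y,x+\lambda x')-w(y,x)-\lambda w(y,x')$;
- $w(y,x)$, when $y\perp x$;
- $w(y_i,x)-y_i\otimes x$, when $x\in X_i$.

By the first two, $w$ induces a linear map $Y\otimes X\to W/W_0$. By the third, this map kills $R$. By the fourth, it restricts to the quotient map on $W$. Hence $R\cap W\subseteq W_0$.

The space $W_0$ is spanned by at most $2m^2$ short elements. So there is a window $P_1\supseteq P_0$ with $|P_1|\le4m^2+12m^2$ and $R\cap W\subseteq R_{P_1}$.

Given $P$, apply (3.1) with $X'=X_P$ to each vector of a vector-space basis of $Y_P$. Let $P^+$ be generated by $P$, $P_1$ and the resulting vectors $z$. It has the required size, and $Y_P\otimes X_P\subseteq W+R_{P^+}$. If an element of $R$ is written as $w+r$ with $w\in W$ and $r\in R_{P^+}$, then $w\in R\cap W\subseteq R_{P^+}$. This proves (b). ∎

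**Lemma 3.2.** Let $L\ge m$ be an integer. Any family of at most $q^L$ frames of size at most $m$ can be carried by moves into a single window $P$ with $\dim Y_P,\dim X_P\le L+m^2$.

*Proof.* If $\dim X\le L+m^2$, take $X_P=X$. Otherwise, associate to each frame the space $N=\bigcap_i y_i^\perp$, of codimension at most $m^2$ in $X$.

The space $X/N$ has fewer than $q^{m^2}$ hyperplanes. So $L+m^2$ independent uniformly random vectors of $X$ fail to span it with probability less than $q^{-L}$. By the union bound, there is a subspace $X_P$ with $X_P+N=X$ for every frame in the family. Enlarging it if necessary, take $\dim X_P=L+m^2$.

Each set $(x_j+N)\cap X_P$ is a nonempty affine space of dimension at least $L\ge m$. We can therefore choose successively linearly independent vectors $x'_j$ from these sets. This is a move. Now apply the same argument to the new frames, with $X$ and $Y$ exchanged. ∎

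**Proof of Theorem B.** Let $K=\mathbb F_{q^m}$. We may assume that $M\in\mathcal W_m$. Let $\mathcal A$ be the set of $F$-bilinear maps $A:Y\times X\to K$ that vanish whenever $y\perp x$ in $M$. By Lemma 3.1(a),
$$|\mathcal A|=\big|\operatorname{Hom}_F((Y\otimes X)/R,K)\big|\le q^{2m^3}.$$
Every $A$ with $M(A)=M$ belongs to $\mathcal A$. ∎

**Proof of Theorem A.** Suppose that all minors of $M$ of dimension at most $6m^3+19m^2$ are $K$-representable, but $M$ is not. Then $M\in\mathcal W_m$. Define $\mathcal A$ as above.

For each $A\in\mathcal A$, Lemma 2.3 gives a frame of size at most $m$ whose types in $M$ and $M(A)$ differ. A move in $M$ preserves its type in $M$. It also preserves the matrix $(A(y_i,x_j))$, and hence its type in $M(A)$, by (2.3).

Apply Lemma 3.2 to these frames with $L=2m^3$. We obtain a window $P$, with both dimensions at most $2m^3+m^2$, such that
$$M_P\ne M(A)_P\qquad\text{for every }A\in\mathcal A.\tag{3.2}$$

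Take $P^+$ from Lemma 3.1(b). Then
$$|P^+|\le3(2m^3+m^2)+16m^2=6m^3+19m^2.$$
So $M_{P^+}=M(A')$ for some bilinear map $A'$ on $P^+$. As a linear map on tensors, $A'$ kills $R_{P^+}$, and therefore kills $R\cap(Y_P\otimes X_P)$. Its restriction to $Y_P\otimes X_P$ thus extends to a linear map $A:Y\otimes X\to K$ that kills $R$. Now $A\in\mathcal A$ and $M(A)_P=M_P$, contradicting (3.2).

The converse holds because representability is closed under minors. Finally, there are only finitely many q-matroids over $F$ of each dimension, up to isomorphism. ∎

## 4. Proof of Theorem C

A *bimodule* means a finite abelian group $H$ with commuting left and right $F$-vector-space structures. Equivalently, it is a finite module over $F\otimes_{\mathbb F_p}F$. This ring is a product of fields, so every sub-bimodule has a complement. A *pairing* is a biadditive map $\beta:Y\times X\to H$ with
$$\beta(\lambda y,\mu x)=\lambda\beta(y,x)\mu\qquad(\lambda,\mu\in F).$$
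When $q$ is prime, these are just vector spaces and bilinear maps.

**Lemma 4.1.** For $M\in\mathcal W_m$ there are $F$-subspaces $Y'\le Y$, $X'\le X$ and a pairing $\beta:Y\times X\to H$ such that
$$\beta(y,x)=0\ \text{ and }\ (y\in Y'\text{ or }x\in X')\quad\Longrightarrow\quad y\perp x.\tag{4.1}$$
Both codimensions and $|H|$ are bounded in terms of $q$ and $m$.

*Proof.* By Lemma 2.1, the transverse set theorem applies to $\perp$ with $\delta=q^{-m}$. Take the resulting $Y_1,X_1,b$, and choose $\mathbb F_p$-complements $Y_2,X_2$. Keeping $b$ unchanged on $Y_1\times X_1$, redefine it to vanish on $Y_2\times X$ and $Y\times X_2$. Put
$$X'=\bigcap_{\lambda\in F^\times}\lambda X_1\ \cap\ \bigcap_{y\in Y_2}y^\perp,$$
and define $Y'$ symmetrically. These are $F$-subspaces of bounded codimension.

Suppose $x\in X'$ and $b(y,x)=0$. Write $y=y_1+y_2$ with $y_i\in Y_i$. Then $b(y_1,x)=0$, so $y_1\perp x$. Also $y_2\perp x$. Hence $y\perp x$. The case $y\in Y'$ is symmetric.

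Let $H$ be the group of $\mathbb F_p$-bilinear maps $F\times F\to\mathbb F_p^r$, with the two actions given by scaling the two arguments. Set $\beta(y,x)(\lambda,\mu)=b(\lambda y,\mu x)$. This is a pairing, and $\beta(y,x)=0$ implies $b(y,x)=0$. ∎

Now let $(M_n)$ be an infinite sequence in $\mathcal W_m$, with data $Y_n,X_n,Y'_n,X'_n,\beta_n$ from Lemma 4.1. We pass to subsequences without changing notation.

First arrange that $H$ is constant. Arrange also that, for every additive $\chi:H\to\mathbb F_p$, the rank of the $\mathbb F_p$-bilinear form $\chi\beta_n$ is either bounded or tends to infinity.

The $\chi$ of the first kind form a group that is stable under both scalar actions. This group is therefore the annihilator of a sub-bimodule $H_0$. Write $H=H_0\oplus H_1$. The left and right kernels of the $H_1$-component of $\beta_n$ are $F$-subspaces of bounded codimension. Intersect $Y'_n$ and $X'_n$ with these kernels, and replace $\beta_n$ by its $H_0$-component. This preserves (4.1). Renaming $H_0$ as $H$ and passing to a further subsequence, we have:

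1. The rank of $\chi\beta_n$ tends to infinity for every nonzero additive $\chi:H\to\mathbb F_p$.
2. There are surjective linear maps $\ell_n:Y_n\to F^a$ and $r_n:X_n\to F^b$ with kernels $Y'_n$ and $X'_n$, where the integers $a,b$ are constant.
3. Either $Y'_n=0$ for all $n$, or $\dim Y'_n\to\infty$. The same alternative holds for $X'_n$.

If $H\ne0$, both dimensions in item 3 tend to infinity, by item 1.

**Lemma 4.2.** Fix $d$ and $c$. Choose $y_1,\dots,y_d$ independently, each uniformly from a coset of a subspace of codimension at most $c$ in $Y_n$. With probability $1-o(1)$, uniformly in the cosets, the map
$$X'_n\to H^d,\qquad \xi\mapsto(\beta_n(y_i,\xi))_i$$
is surjective. If $\dim Y'_n\to\infty$, the $y_i$ are also linearly independent with probability $1-o(1)$.

*Proof.* If the map is not surjective, then $\sum_i\chi_i\beta_n(y_i,\cdot)$ vanishes on $X'_n$ for some $\chi_1,\dots,\chi_d$, not all zero. Fix such a tuple and an index $i$ with $\chi_i\ne0$, and condition on the other $y_j$. The probability of vanishing is at most $p^{-t}$, where $t$ is the rank of $\chi_i\beta_n$ on a product of two subspaces of bounded codimension. By item 1, $t\to\infty$. There are boundedly many tuples $(\chi_i)$, which proves the first assertion. The second holds because the sizes of the cosets tend to infinity. ∎

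The *profile* of a frame of $M_n$ is the list of values
$$\big((\ell_n(y_i))_i,\ (r_n(x_j))_j,\ (\beta_n(y_i,x_j))_{i,j}\big).$$

**Proposition 4.3.** After passing to a subsequence, the following hold.

(i) Two frames of size at most $m$ with the same profile have the same type, even if they belong to different members of the sequence.

(ii) Let $Y,X$ be any finite-dimensional $F$-spaces with linear maps $\ell:Y\to F^a$, $r:X\to F^b$ and a pairing $\beta:Y\times X\to H$. Assume that $\ell$ is injective if all $Y'_n$ are zero, and that $r$ is injective if all $X'_n$ are zero. Then for all large $n$ there are linear injections $Y\to Y_n$ and $X\to X_n$ preserving $\ell$, $r$ and $\beta$.

*Proof.* For (ii), take vector-space bases $(e_i)$ of $Y$ and $(f_j)$ of $X$. Choose $y_i$ at random in $\ell_n^{-1}(\ell(e_i))$. For large $n$, some choice is linearly independent and has the surjectivity property of Lemma 4.2. When $Y'_n=0$, independence follows from injectivity of $\ell$.

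For each $j$, the solutions $x_j$ of
$$r_n(x_j)=r(f_j),\qquad\beta_n(y_i,x_j)=\beta(e_i,f_j)\quad\text{for all }i$$
then form a nonempty coset of an $F$-subspace of bounded codimension. If $\dim X'_n\to\infty$, we can choose linearly independent solutions for large $n$. Otherwise independence follows from injectivity of $r$. Send $e_i$ to $y_i$ and $f_j$ to $x_j$.

For (i), first work within one $M_n$. By (4.1), two frames with the same profile that share one of their two tuples differ by a move.

Let $(\mathbf y,\mathbf x)$ and $(\mathbf y',\mathbf x')$ have size $d\le m$ and the same profile. Choose $u_i$ at random in
$$y_i+\{\eta\in Y'_n:\beta_n(\eta,x_j)=0\text{ for all }j\},$$
and choose $u'_i$ in the same way for the second frame. Apply Lemma 4.2 to these $2d$ vectors. For $n$ beyond a threshold independent of the frames, some choice gives a surjection $X'_n\to H^{2d}$ and makes each of $\mathbf u,\mathbf u'$ linearly independent. When $Y'_n=0$, these tuples are just $\mathbf y,\mathbf y'$.

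We can therefore choose $z_j\in x_j+X'_n$ with
$$\beta_n(u_i,z_j)=\beta_n(u'_i,z_j)=\beta_n(y_i,x_j)\qquad\text{for all }i,j.$$
As in (ii), we can take $\mathbf z$ linearly independent; when $X'_n=0$ it equals $\mathbf x$. The frames
$$(\mathbf y,\mathbf x),\ (\mathbf u,\mathbf x),\ (\mathbf u,\mathbf z),\ (\mathbf u',\mathbf z),\ (\mathbf u',\mathbf x'),\ (\mathbf y',\mathbf x')$$
all have the same profile, and consecutive ones share a tuple. By Lemma 2.2 they have the same type.

Thus each $M_n$ with $n$ large defines a partial function from profiles of size at most $m$ to types. There are finitely many such partial functions. Pass to a subsequence on which it is constant. ∎

**Proof of Theorem C.** Pass to a subsequence as above, and apply Proposition 4.3(ii) to the data of its first member $M_1$. For large $n$ we obtain a window $P$ of $M_n$ and profile-preserving isomorphisms $Y_1\to Y_P$ and $X_1\to X_P$. These identify the ground spaces $Y_1^*\oplus X_1$ and $Y_P^*\oplus X_P$. By Proposition 4.3(i) and Lemma 2.3, they identify $M_1$ with $(M_n)_P$.

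For the second assertion, each excluded minor of the given class lies in $\mathcal W_m$ or is one of $U_{1,m+1}$, $U_{m,m+1}$. The excluded minors form an antichain, so there are finitely many. ∎

## 5. Proof of Theorem D

Suppose the theorem fails. Choose $M_n\in\mathcal W_m$ with no minor of the required kind of codimension at most $n$. Pass to a subsequence as in Section 4. We obtain a contradiction by showing that the minor given by the window $(Y'_n,X'_n)$, of constant codimension $a+b$, is $\mathbb F_{q^e}$-representable for some $e\le m$.

If $H=0$, then $X'_n$ has rank zero in this minor, by (4.1) and (2.2). Projection onto the basis then represents the minor over $F$. So assume that $H\ne0$.

**Step 1: a q-matroid for every pairing.** Given any pairing $\beta:Y\times X\to H$, apply Proposition 4.3(ii) with $\ell=r=0$. Transport the resulting window minor to $Y^*\oplus X$, and call it $N(\beta)$. By Proposition 4.3(i) and Lemma 2.3, it does not depend on the embedding.

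Thus $N(\beta)\in\mathcal W_m$, the construction respects isomorphisms and windows, and $\beta(y,x)=0$ implies $y\perp x$ in $N(\beta)$. The minors we need to represent have this form. We will represent every $N(\beta)$ over one field.

Put $\widehat H=F\oplus H$. For a finite-dimensional $F$-space $B$, put
$$\widehat B=B\otimes_F\widehat H=B\oplus(B\otimes_FH).$$
The tensor product uses the left action on $\widehat H$, and $\widehat B$ is an $F$-space through the right action. Let $N_B=N(\beta_B)$, where
$$\beta_B:B^*\times(B\otimes H)\to H,\qquad\beta_B(y,v\otimes h)=y(v)h.$$
This is a q-matroid on $\widehat B$ with basis $B$. It has two properties.

> **(F1)** $v\otimes h\in\operatorname{cl}(Fv)$ for all $v\in B$ and $h\in\widehat H$.
>
> **(F2)** For $B_1\le B$, the restriction of $N_B$ to $\widehat B_1$ is $N_{B_1}$.

For (F1), it suffices to take $h\in H$. Then $y\perp v\otimes h$ whenever $y(v)=0$, and (2.2) applies.

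For (F2), write $B=B_1\oplus B_2$. The pairing on the window $(B_2^\circ,B_1\otimes H)$ is isomorphic to $\beta_{B_1}$. So the rank of $V\le\widehat B_1$ in $N_{B_1}$ equals $\rho(V+B_2)-\dim B_2$, computed in $N_B$. By (F1), $\widehat B_1$ has rank $\dim B_1$ and is therefore skew to $B_2$. Hence this expression equals $\rho(V)$.

**Step 2: a ring of operators.** Consider pairs $(B,J)$, where $B\neq0$ and $J$ is a flat of $N_B$ of rank $\dim B-1$. Let $\pi:\widehat B\to Q=\widehat B/J$ be the quotient map. By (2.1), $1\le\dim Q\le m$. Choose a pair maximizing $\dim\pi(B)$, and put $k=\dim B$.

We claim that $\pi(B)=Q$. Otherwise take $w\in\widehat B\setminus(B+J)$. Put $B_+=B\oplus Fv$, and let
$$J_+=\operatorname{cl}\big(J+F(v-w)\big)\quad\text{in }N_{B_+}.$$
By (F2), $\rho(J_+)\le k$. For any $u\in\widehat B\setminus J$, the closure of $J_++Fu$ contains $\widehat B$, hence also $v$, and so has rank $k+1$. It follows that $\rho(J_+)=k$ and $J_+\cap\widehat B=J$. Thus $Q$ embeds in $\widehat B_+/J_+$, and the image of $B_+$ contains both $\pi(B)$ and $\pi(w)$. This contradicts maximality.

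For $h\in\widehat H$, define an additive endomorphism $\varphi(h)$ of $Q$, written on the right, by
$$\pi(v)\varphi(h)=\pi(v\otimes h)\qquad(v\in B).$$
It is well defined by (F1). The map $\varphi$ is additive. For $\lambda\in F$, the operator $\varphi(\lambda)$ is scalar multiplication by $\lambda$, and $\varphi(h\lambda)=\varphi(h)\varphi(\lambda)$. Let $K$ be the ring generated by the $\varphi(h)$. It is finite and contains $F$.

**Step 3: the ring is a field.** For $t\ge1$, let $C_t$ be the contraction of $N_{B^t}$ by $J^t$. Its ground space is $Q^t$.

By (F2), $\rho(J^t)\le t(k-1)$. Adjoining to $J^t$ one vector outside $J$ in each copy of $\widehat B$ gives a spanning subspace. So $\rho(J^t)=t(k-1)$, and $C_t$ has rank $t$. Moreover, each coordinate copy of $Q$ lies in the closure of any of its nonzero vectors.

Every $z\in Q^t$ lifts to a vector of $B^t$. By (F1), $z\varphi(h)\in\operatorname{cl}(Fz)$ in $C_t$. Hence

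> every flat of $C_t$ is a $K$-submodule of $Q^t$. (5.1)

Suppose that a nonzero $\kappa\in K$ kills a nonzero $z\in Q$. Choose $z'$ with $z'\kappa\ne0$. In $C_2$, the closure of the single vector $(z,z')$ contains $(0,z'\kappa)$. It therefore contains $0\oplus Q$, then $(z,0)$, and then all of $Q^2$. This is impossible, because $C_2$ has rank two.

So every nonzero element of $K$ acts injectively. Thus $K$ is a finite domain, and is a field by Wedderburn's theorem. Since $Q$ is a nonzero $K$-space, $[K:F]\le\dim_FQ\le m$.

**Step 4: the representation.** Fix $v_0\in B\setminus J$ and put $z=\pi(v_0)$. Identify $K^t$ with $(zK)^t\subseteq Q^t$.

By (5.1), the closure of any $K$-basis of $K^t$ contains $K^t$, and hence is all of $Q^t$. These $t$ vectors therefore span an independent $F$-subspace of $C_t$. Every $K$-independent list extends to such a basis. Together with (5.1), this shows that the rank in $C_t$ of an $F$-subspace of $K^t$ is the dimension of its $K$-span.

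By (F2), the restriction of $N_{B^t}$ to $S=(v_0\otimes\widehat H)^t$ is a copy of $N_{F^t}$. The space $S$ has rank $t$ and $S+J^t$ is spanning, so $S$ is skew to $J^t$. Projection to $C_t$ therefore preserves the ranks of subspaces of $S$. Since $\pi(v_0\otimes h)=z\varphi(h)$, the coordinatewise map $\varphi:\widehat H^t\to K^t$ represents $N_{F^t}$.

Finally, take any pairing $\beta:Y\times X\to H$, and consider the linear map
$$\theta:X\to\operatorname{Hom}_F(Y,H)=Y^*\otimes H,\qquad x\mapsto\beta(\cdot,x).$$
By (2.2), $\ker\theta$ has rank zero in $N(\beta)$. If $X_1$ is a complement of $\ker\theta$, then $\theta$ identifies the restriction of $N(\beta)$ to $Y^*\oplus X_1$ with a restriction of $N_{Y^*}$. Extend its $K$-representation by zero on $\ker\theta$. This represents $N(\beta)$ and completes the proof. ∎

## 6. Consequences and limits

### 6.1 Direct sums and matrix codes

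The next result gives a finite-obstruction answer to the questions in [AJNZ]. It does not give a formula for the least extension degree.

**Corollary 6.1.** For each $q$ and $m$, there is a finite list of tuples of q-matroids with the following property. A direct sum $M_1\oplus\dots\oplus M_t$, with arbitrary $t$ and arbitrary summands, fails to be $\mathbb F_{q^m}$-representable if and only if there are a listed tuple $(N_1,\dots,N_s)$ and indices $i_1<\dots<i_s$ such that each $N_j$ is isomorphic to a minor of $M_{i_j}$.

*Proof.* The rank function of $M_1\oplus M_2$ [CJ, AJNZ] can be written as
$$\rho(V)=\min_{A_i\le E_i}\big(\rho_1(A_1)+\rho_2(A_2)+\dim V-\dim(V\cap(A_1\oplus A_2))\big).$$
If $S_1\oplus S_2\le V\le V_1\oplus V_2$, replacing $A_i$ by $(A_i\cap V_i)+S_i$ does not increase this expression. It follows that a direct sum of minors is a minor of the direct sum. By induction this holds for any number of summands. Omitting a summand amounts to replacing it by its zero-dimensional minor.

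The tuples with non-representable sum are therefore upward closed in the order described in the statement. Those with an entry outside $\mathcal W_m$ lie above $(U_{1,m+1})$ or $(U_{m,m+1})$. Higman's lemma [Hi] says that finite sequences over a well-quasi-order are well-quasi-ordered by this subsequence order. By Theorem C, the remaining tuples have finitely many minimal elements. ∎

A q-matroid is *$m$-multilinear* [AD] if $\rho(V)=\frac1m\dim(C|_V)$ for some $F$-subspace $C\le\operatorname{Hom}_F(E,F^m)$.

**Corollary 6.2.** For each $q$ and $m$, the $m$-multilinear q-matroids have finitely many excluded minors.

*Proof.* The class is closed under minors, by puncturing and shortening, and under duality [GJLR]. In a code representing $U_{1,m+1}$, evaluation at each nonzero vector would be a bijection $C\to F^m$. Every nonzero codeword would then be an injection $F^{m+1}\to F^m$, which is impossible. Apply Theorem C. ∎

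### 6.2 The quadratic case

Let $\mathcal S$ be a family of 2-subspaces of $F^n$, $n\ge3$, that meet pairwise trivially. Giving its members rank one, and every other subspace $V$ rank $\min(2,\dim V)$, defines a q-matroid $M_{\mathcal S}$ [GJ1, Proposition 4.6].

If $\mathcal S$ covers the space, it is a *spread*. A spread is *Desarguesian* if it is $F$-linearly equivalent to the set of one-dimensional $\mathbb F_{q^2}$-subspaces of some $\mathbb F_{q^2}^k$. We use Segre's theorem [Se]: if $k\ge3$ and the sum of any two members of a spread of $F^{2k}$ is a union of members, then the spread is Desarguesian.

**Proposition 6.3.** The excluded minors for $\mathbb F_{q^2}$-representability are $U_{1,3}$, $U_{2,3}$, and the $M_{\mathcal S}$ for non-Desarguesian spreads $\mathcal S$ of $F^4$.

*Proof.* Let $M\in\mathcal W_2$. Contracting $\operatorname{cl}(0)$ does not affect representability, so assume that $M$ has no loops. A circuit of dimension $s$ is a copy of $U_{s-1,s}$, so all circuits have dimension two. Each step in a maximal chain of flats raises the dimension by at most two.

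Choose a maximal sequence of circuits $L_1,\dots,L_k$, each not contained in the closure of its predecessors. Each meets that closure trivially. So $C=\sum L_i$ has rank $k$ and dimension $2k$. It is therefore a flat, and it contains every circuit. Consequently
$$\rho(V)=\rho(V\cap C)+\dim V/(V\cap C)\qquad(V\le E).$$
Thus a representation of $M|C$ extends to one of $M$ by adding an identity block.

In $M|C$, every flat of rank $j$ has dimension exactly $2j$. The rank-one flats form a spread, and the flats are exactly the sums of its members. Hence $M|C$ is $\mathbb F_{q^2}$-representable precisely when this spread is Desarguesian. This is automatic for $k\le1$, and follows from Segre's theorem for $k\ge3$. So every excluded minor is on the list.

Conversely, let $\mathcal S$ be a spread of $F^4$. Every 1-space lies in a member and every 3-space contains one, so $M_{\mathcal S}\in\mathcal W_2$. Its proper minors have $k\le1$ in the argument above, and are representable. ∎

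All spreads of $\mathbb F_2^4$ are Desarguesian. So for $q=m=2$, the only excluded minors are $U_{1,3}$ and $U_{2,3}$.

### 6.3 The extension degree must be bounded

**Proposition 6.4.** For every $q$, the class of q-matroids representable over some finite extension of $F$ has infinitely many excluded minors of rank two.

*Proof.* Fix $N\ge2$. Choose $n$ so large that $s=n^2$ satisfies $s^Nq^{2N}<q^n$. We can greedily choose 2-spaces $L_1,\dots,L_s\le F^n$ such that any $N$ of them form a direct sum: each new vector needs to avoid at most $s^N$ subspaces of dimension at most $2N$.

Their Plücker vectors in $\bigwedge^2F^n$ are linearly dependent. Relabel so that the last is in the span of the others. Let $M=M_{\mathcal S}$, where $\mathcal S=\{L_1,\dots,L_{s-1}\}$.

A representation $g:F^n\to K^2$ would give an $F$-linear map $u\wedge v\mapsto\det(g(u),g(v))$. It would vanish on the first $s-1$ Plücker vectors, hence on the last. But $\rho(L_s)=2$. So $M$ is not representable.

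Every q-matroid of rank at most one is representable, by embedding $E/\operatorname{cl}(0)$ in a finite extension. Since $M$ has no loops, its other minors are restrictions.

Suppose $\dim V\le N$. The members of $\mathcal S$ inside $V$ form a direct sum. Choose vectors $u_i,v_i$ spanning these members, and complete them by vectors $w_j$ to a vector-space basis of $V$. Set
$$g(u_i)=a_i,\qquad g(v_i)=t_ia_i,\qquad g(w_j)=c_j,$$
where the $t_i$ and the two coordinates of each $a_i$ and $c_j$ are independent indeterminates.

This map is injective. The determinants of pairs of basis vectors other than $(u_i,v_i)$ are $F$-linearly independent, since they have distinct multidegrees. So the determinant map on $\bigwedge^2V$ has kernel spanned by the $u_i\wedge v_i$. The only decomposable elements of this span are multiples of a single $u_i\wedge v_i$. Hence $g$ represents $M|V$. Specializing in $\overline F$, while keeping finitely many nonzero polynomials nonzero, gives a representation over a finite extension.

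A minimal non-representable minor of $M$ therefore has rank two and dimension greater than $N$. Since $N$ was arbitrary, the result follows. ∎

These excluded minors form an infinite antichain with no $U_{3,4}$ minor. Their duals form one with no $U_{1,4}$ minor. So neither exclusion can be dropped from Theorem C.

The largest dimension of an excluded minor for $\mathbb F_{q^m}$-representability lies between $m+1$ and $6m^3+19m^2$. Its order of growth remains open.

## References

- **[AD]** G. N. Alfarano, S. Degen, *Representability of q-matroids via rank-metric codes*, arXiv:2605.15780.
- **[AJNZ]** G. N. Alfarano, R. Jurrius, A. Neri, F. Zullo, *Representability of the direct sum of uniform q-matroids*, arXiv:2408.00630.
- **[BCLSZ]** J. Briët, M. Christandl, I. Leigh, A. Shpilka, J. Zuiddam, *Discreteness of asymptotic tensor ranks*, ITCS 2024.
- **[BDR]** A. Blatter, J. Draisma, F. Rupniewski, *A tensor restriction theorem over finite fields*, arXiv:2211.12319.
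- **[BL]** P.-Y. Bienvenu, T. H. Lê, *A bilinear Bogolyubov theorem*, European J. Combin. 77 (2019).
- **[CJ]** M. Ceria, R. Jurrius, *The direct sum of q-matroids*, J. Algebraic Combin. 59 (2024).
- **[DK]** S. Degen, L. Kühne, *Most q-matroids are not representable*, Combinatorial Theory 6(2) (2026), #11.
- **[Fu]** A. Fulcher, *A cyclic flat embedding theorem for transversal q-matroids*, arXiv:2603.13550.
- **[GGW]** J. Geelen, B. Gerards, G. Whittle, *Solving Rota's conjecture*, Notices Amer. Math. Soc. 61 (2014).
- **[GJ1]** H. Gluesing-Luerssen, B. Jany, *q-Polymatroids and their relation to rank-metric codes*, J. Algebraic Combin. (2022), arXiv:2104.06570.
- **[GJ2]** H. Gluesing-Luerssen, B. Jany, *Representability of the direct sum of q-matroids*, J. Algebraic Combin. 61 (2025).
- **[GJLR]** E. Gorla, R. Jurrius, H. H. López, A. Ravagnani, *Rank-metric codes and q-polymatroids*, J. Algebraic Combin. 52 (2020).
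- **[GM]** W. T. Gowers, L. Milićević, *A bilinear version of Bogolyubov's theorem*, Proc. Amer. Math. Soc. 148 (2020).
- **[Hi]** G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952).
- **[JP]** R. Jurrius, R. Pellikaan, *Defining the q-analogue of a matroid*, Electron. J. Combin. 25(3) (2018).
- **[Mi]** L. Milićević, *A note on transverse sets and bilinear varieties*, arXiv:2308.15175.
- **[OVW]** J. Oxley, D. Vertigan, G. Whittle, *On inequivalent representations of matroids over finite fields*, J. Combin. Theory Ser. B 67 (1996).
- **[Se]** B. Segre, *Teoria di Galois, fibrazioni proiettive e geometrie non desarguesiane*, Ann. Mat. Pura Appl. 64 (1964).
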